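\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\pt}{pt}

\begin{document}
\title[Chow rings of simplicially stable spaces by excision]{Chow rings of genus $0$ simplicially stable spaces by excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Newman found a presentation of the integral Chow ring of every genus $0$ simplicially stable space $\Mbar_{0,\K}$, extending Keel's presentation for $\Mbar_{0,n}$. We give a shorter proof, which uses neither higher Chow groups nor induction. We show that $\Mbar_{0,\K}$ is a free torus quotient of an open subset of an explicit vector bundle, and we read off the relations from the complement of this subset.
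\end{abstract}
\maketitle

\section{Introduction}

Let $\K$ be a simplicial complex on a finite set $S$, and assume that $S$ is not a union of two faces. Blankers and Bozlee~\cite{BB} attach to $\K$ a smooth compactification $\Mbar_{0,\K}$ of $\M_{0,S}$, called a simplicially stable space, in which a set of markings may coincide exactly when it is a face of $\K$. These spaces include $\Mbar_{0,S}$ and the spaces of weighted stable curves of Hassett~\cite{Hassett}. Some of them are not projective~\cite[Example 11.1]{MSvAX}.

There are two kinds of boundary divisor. For $I\subseteq S$ with $2\le \#I\le \#S-2$, the divisor $D_I=D_{S\setminus I}$ consists of the curves with a node separating $I$ from $S\setminus I$. For distinct $i,j\in S$, the divisor $\Theta_{ij}=\Theta_{ji}$ consists of the curves on which the markings $i$ and $j$ coincide. We write $\delta_I$ and $\theta_{ij}$ for their classes. It is convenient to allow these divisors to be empty, with class zero.

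On $\Mbar_{0,S}$ only the first kind occurs, and the Chow ring was determined by Keel. Say that $I,J\subseteq S$ \emph{cross} if $I\cap J$, $I\setminus J$, $J\setminus I$ and $S\setminus(I\cup J)$ are all nonempty.

\begin{thm}[Keel~\cite{Keel}]\label{keel}
The ring $\CH(\Mbar_{0,S})$ has a presentation with generators $\delta_I=\delta_{S\setminus I}$, the relations $\delta_I\delta_J=0$ for crossing $I$ and $J$, and the WDVV relations
\[\sum_{\substack{i,j\in I\\ k,\ell\notin I}}\delta_I=\sum_{\substack{i,k\in I\\ j,\ell\notin I}}\delta_I\qquad(i,j,k,\ell\in S\text{ distinct}).\]
It maps isomorphically to the cohomology ring.
\end{thm}

Presentations were later found for Alexander self-dual complexes by Nekrasov and Panina~\cite{NP}, and for heavy/light Hassett spaces by Kannan, Karp and Li~\cite{KKL}. Ceyhan~\cite{Ceyhan} described the Chow groups of Hassett spaces additively. The general case is the following theorem of Newman, of which we give a new proof. Put
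\[W(ij|k\ell):=\theta_{ij}+\theta_{k\ell}+\sum_{\substack{i,j\in I\\ k,\ell\notin I}}\delta_I .\]

\begin{thm}[{Newman~\cite[Theorems 1.2 and 4.2]{Newman}}]\label{main}
The ring $\CH(\Mbar_{0,\K})$ has a presentation whose generators are the classes of the boundary divisors and whose relations are
\begin{enumerate}
\item the product of any set of boundary divisors with no common point is zero;
\item $[D][D']=[D][D'']$ whenever $D\cap D'=D\cap D''$;
\item $W(ij|k\ell)=W(ik|j\ell)$ for distinct $i,j,k,\ell\in S$.
\end{enumerate}
The cycle class map of $\Mbar_{0,\K}$ is an isomorphism.
\end{thm}

The proof in~\cite{Newman} is an induction on $\#S$. It develops the stratification by dual graphs, presents the Chow ring of each boundary divisor as a module, and glues these presentations. It rests on the localization sequence for higher Chow groups, on the computation of a connecting map for $\M_{0,S}$ in~\cite{BS,Newman1}, and on the motivic K\"unneth property.

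We need none of this, and we do not assume Theorem~\ref{keel}. Our model is the computation of the Chow ring of $\bP^m=(\bA^{m+1}\setminus 0)/\mathbb G_m$, where the only relation is the equivariant class of the deleted origin. We write $\Mbar_{0,\K}=E^\circ/T$, where $T$ is a torus and $E^\circ$ is open in a vector bundle over an open subset of affine space. The loci deleted to obtain $E^\circ$ are linear, so each contributes one relation, a product of characters of $T$. A few lines then derive these relations from (1)--(3). Apart from the fact that $\Mbar_{0,\K}$ is a smooth proper variety, the inputs are Zariski's Main Theorem and the formal properties of equivariant Chow groups.

Several of the ideas have appeared before. The closest construction we know is that of Doran and Giansiracusa~\cite{DG}, who write $\Mbar_{0,n}$, and other blow-ups of projective space along linear subspaces, as quotients of open subsets of affine space by solvable groups. The base of our bundle is modeled on Cox's construction of toric varieties~\cite{Cox}, and its equivariant Chow ring is found as in Edidin and More~\cite{EM}. Our charts adapt the nested set charts of De Concini and Procesi~\cite{DCP}. Battistella and Di Lorenzo~\cite{BDL} compute Chow rings of modular compactifications in genus $1$ by excision from a larger stack, and Zhang~\cite{Zhang} treats the Alexander self-dual case with rational coefficients by means of a toric quotient. The passage to cohomology is the diagonal argument of Ellingsrud and Str\o mme~\cite{ES}. For the approach to such rings through iterated blow-ups, see the recent work~\cite{GGG}.

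Section~\ref{background} collects the facts we quote. The quotient is constructed in Section~\ref{quotient}, and Theorem~\ref{main} is deduced in Section~\ref{proof}. Section~\ref{examples} treats special cases, including Theorem~\ref{keel}.

\subsection*{Notation}
\begin{itemize}
\item The base field is arbitrary, $\pt$ is its spectrum, and points are geometric points.
\item Chow groups have integer coefficients, and boundary divisors carry the reduced structure.
\item Every singleton is a face of $\K$, and $[n]=\{1,\dots,n\}$.
\end{itemize}

\section{Background}\label{background}

\subsection{Simplicially Stable Spaces}
In genus $0$ the definition of~\cite{BB} reads as follows.

\begin{definition}
A \emph{$\K$-stable curve} is a connected proper nodal curve of arithmetic genus $0$ with smooth points $p_i$ ($i\in S$), not necessarily distinct, such that
\begin{enumerate}
\item[(S1)] the markings at any one point form a face of $\K$;
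\item[(S2)] the markings on each side of each node form a nonface;
\item[(S3)] each component has at least three distinct special points, that is, nodes or marked points.
\end{enumerate}
\end{definition}

\begin{thm}[{\cite[Theorem 4.18]{BB}, \cite[Proposition 11.5]{MSvAX}}]\label{moduli}
Being $\K$-stable is an open condition in flat proper families of pointed curves. The $\K$-stable curves have a fine moduli space $\Mbar_{0,\K}$, which is a smooth proper variety.
\end{thm}

\begin{rmk}
In~\cite[Theorem 1.2]{Newman} the relations (3) are described as pushforwards of the WDVV relations along the contraction $\Mbar_{0,S}\to\Mbar_{0,\K}$. The descriptions agree: the contraction maps $D_I$ birationally onto $D_I$ if neither $I$ nor $S\setminus I$ is a face, birationally onto $\Theta_{ij}$ if one of them is a face $\{i,j\}$, and onto a locus of smaller dimension otherwise. We will not use this morphism.
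\end{rmk}

\subsection{Equivariant Chow Groups}
Let $T$ be a split torus and let $P$ be the symmetric algebra of its character lattice. A function $f$ on a $T$-variety has \emph{weight} $\chi$ if $f(ty)=\chi(t)f(y)$. We use four standard properties of the equivariant Chow groups of~\cite{EG}.
\begin{enumerate}
\item[(E1)] $\CH_T(\pt)=P$. If functions of weights $\chi_1,\dots,\chi_r$ on a smooth $T$-variety cut out a subscheme that is empty or of codimension $r$, its class is $\chi_1\cdots\chi_r$.
\item[(E2)] Pullback to an equivariant vector bundle is an isomorphism.
\item[(E3)] For $Z\subseteq Y$ closed and invariant, there is an exact sequence of $P$-modules $\CH_T(Z)\to\CH_T(Y)\to\CH_T(Y\setminus Z)\to0$.
\item[(E4)] If $Y\to X$ is a $T$-torsor, then pullback identifies $\CH(X)$ with $\CH_T(Y)$.
\end{enumerate}
Call a $T$-variety \emph{elementary} if it is an invariant open subset, possibly empty, of an equivariant vector bundle over an invariant open subset of a representation of $T$.

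\begin{lemma}\label{excision}
If $Y$ is elementary, then $P\to\CH_T(Y)$ is surjective. If $Z_1,\dots,Z_r$ are closed elementary $T$-subvarieties of $Y$, then
\[\CH_T\big(Y\setminus(Z_1\cup\dots\cup Z_r)\big)=\CH_T(Y)/([Z_1],\dots,[Z_r]).\]
\end{lemma}
\begin{proof}
The first claim follows from (E1)--(E3). Applied to an invariant open subset of $Z_s$, it says that the fundamental class generates the Chow group over $P$. Now remove the $Z_s$ one at a time, using (E3).
\end{proof}

\subsection{The Diagonal}
Let $H$ be a cohomology theory with products, pullbacks, proper pushforwards and a compatible cycle class map. Examples are singular cohomology with $\bZ$ coefficients over $\mathbb C$, and geometric \'etale cohomology with $\bZ_\ell$ coefficients for $\ell$ invertible in the base field.

\begin{lemma}[cf.~\cite{ES}]\label{diagonal}
Let $X$ be a smooth proper variety whose diagonal has class $\sum_r\alpha_r\times\beta_r$ with $\alpha_r,\beta_r\in\CH(X)$. Then the cycle class map $\CH(X)\otimes H(\pt)\to H(X)$ is an isomorphism.
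\end{lemma}
\begin{proof}
The diagonal is the identity correspondence, so $\gamma=\sum_r\alpha_r\int_X\beta_r\gamma$ for every $\gamma$ in $\CH(X)$ or in $H(X)$. Hence $\gamma\mapsto\sum_r\alpha_r\otimes\int_X\beta_r\gamma$ is a two-sided inverse.
\end{proof}

\section{The Quotient Construction}\label{quotient}

Write $X=\Mbar_{0,\K}$. Choose any element of $S$, call it $\infty$, and identify the others with $[n]$, so that $n\geq2$. Let $\B$ be the set of proper subsets of $[n]$ with at least two elements. It indexes the divisors $D_I$.

\begin{definition}
A \emph{type} is a pair $\sigma=(\tau,A)$, with $\tau\subseteq\B$ and $A\subseteq[n]$, such that
\begin{enumerate}
\item[(T1)] any two members of $\tau$ are nested or disjoint, and for $I\in\tau$ neither $I$ nor $S\setminus I$ is a face;
\item[(T2)] $A$ is disjoint from every member of $\tau$, and $A\cup\{\infty\}$ is a face.
\end{enumerate}
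Its \emph{vertices} are the members of $\tau\cup\{[n]\}$. The \emph{children} of a vertex $I$ are the maximal members of $\tau$ strictly contained in $I$, together with the singletons in $I$ that these do not cover.
\end{definition}

Every $\K$-stable curve $C$ has a type, namely $\tau=\{I\in\B: C\in D_I\}$ and $A=\{i\in[n]:p_i=p_\infty\}$. By (S3), distinct nodes give distinct members of $\tau$, so the components of $C$ correspond to the vertices. The component of $I$ carries a node for each child in $\tau$ and the marking $p_i$ for each child $\{i\}$. It also has a point leading to $p_\infty$, which is a node if $I\in\tau$ and is $p_\infty$ itself if $I=[n]$.

Consider the affine space with coordinates $x_I$ ($I\in\B$) and $x_i$ ($i\in[n]$). These will become equations for $D_I$ and $\Theta_{i\infty}$. Let $N$ be the set of points whose vanishing coordinates are indexed by a type, called the type of the point. Shrinking $\tau$ and $A$ preserves (T1) and (T2). So $N$ is the union of the open sets $N_\sigma$ on which all coordinates outside $\sigma$ are nonzero. Let $N_0\subseteq N$ be the torus on which no coordinate vanishes.

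Let $V$ be the vector space of tuples $(z_1,\dots,z_n)$ modulo simultaneous translation. The torus $T:=N_0\times\mathbb G_m$ acts on $N_0\times V$ by multiplication, the second factor scaling $V$. The weights $\xi_I$, $\xi_i$, $\psi$ of the functions $x_I$, $x_i$, $z_i-z_j$ form a basis of its character lattice. For distinct $i,j\in[n]$, we define a function $f_{ij}$ and record its weight $\lambda_{ij}$:
\begin{equation}\label{f}
f_{ij}:=\frac{x_ix_j\,(z_i-z_j)}{\prod_{i,j\in I\in\B}x_I},\qquad
\lambda_{ij}:=\psi+\xi_i+\xi_j-\sum_{i,j\in I\in\B}\xi_I .
\end{equation}
The factors are chosen to cancel the zeros of $z_i-z_j$ where $i$ and $j$ bubble off together, and its poles where one of them reaches $\infty$.

For each type $\sigma=(\tau,A)$, fix an ordering of $[n]$ whose least element is not in $A$. This is possible because $S$ is not a face. For a vertex $I$ and a child $J$ of $I$, put
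\[w_I(z):=\frac{z-z_{\min I}}{\prod_{I\subseteq L\in\tau}x_L},\qquad a_J:=w_I(z_{\min J}).\]
Thus $w_I$ is a rescaled coordinate on the line, and
\begin{equation}\label{plumb}
w_I=a_J+x_Jw_J\qquad\text{if $J\in\tau$ is a child of $I$.}
\end{equation}
Write $a_i$ for $a_{\{i\}}$, and put $y_i:=x_ia_i$ for $i\in A$. We have $a_J=0$ when $\min J=\min I$. The remaining $a_J$, with $y_i$ in place of $a_i$ for $i\in A$, will be called the \emph{fiber coordinates} of $\sigma$.

\begin{lemma}\label{bundle}
The bundle $N_0\times V\to N_0$ extends to a $T$-equivariant vector bundle $E\to N$ that is trivialized over each $N_\sigma$ by the fiber coordinates of $\sigma$. The $f_{ij}$ are linear forms on $E$. Over a point of type $\sigma$ we have, up to a nonzero scalar,
\[f_{ij}=\begin{cases}a_J-a_{J'}&\text{if }i,j\notin A,\\ y_i&\text{if }i\in A,\ j\notin A,\\ 0&\text{if }i,j\in A.\end{cases}\]
In the first case, $J\ni i$ and $J'\ni j$ are children of the smallest vertex $I$ containing $i$ and $j$.
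\end{lemma}
\begin{proof}
Up to a unit on $N_\sigma$, the fiber coordinate of a child $J$ of a vertex $I$ is $f_{ij}$, where $i=\min J$ and $j=\min I$. Here $j$ precedes $i$, and each $i\neq\min[n]$ occurs exactly once. So the fiber coordinates trivialize $N_0\times V$.

Conversely, in the three cases of the statement, $f_{ij}$ is a unit on $N_\sigma$ times
\begin{equation}\label{local}
w_I(z_i)-w_I(z_j),\qquad y_i-x_iw_{[n]}(z_j),\qquad y_ix_j-y_jx_i .
\end{equation}
For $i\in I\setminus A$, iterating \eqref{plumb} writes $w_I(z_i)$ as $a_J$ plus a combination of fiber coordinates with coefficients in the ideal $(x_L:L\in\tau)$, where $J$ is the child of $I$ containing $i$. Hence the $\mathcal O_N$-module generated by all the $f_{ij}$ is free over $N_\sigma$, with the fiber coordinates as a basis, and the stated formulas hold. Let $E$ be the vector bundle having this module as its sheaf of linear forms. The action of $T$ extends to $E$ because each $f_{ij}$ has a weight.
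\end{proof}

The functions $y_i=x_i(z_i-z_{\min[n]})$ of two charts differ by $x_i$ times a function that is regular on their overlap. So they glue to a single function $y_i$, of weight $\psi+\xi_i$, on the divisor $\{x_i=0\}\subseteq E$.

\begin{definition}
A point $e\in E$ lying over a point of type $\sigma=(\tau,A)$ belongs to $E'$ if at $e$
\begin{itemize}
\item $y_i\neq0$ for all $i\in A$, so that $a_i=y_i/x_i$ takes the value $\infty$, and
\item $a_J\neq a_{J'}$ whenever $J\in\tau$ and $J'$ is another child of the same vertex.
\end{itemize}
To such a point we attach a pointed nodal curve $C_e$. Take a line $\bP^1_I$ for each vertex $I$. For each child $J\in\tau$ of $I$, glue $\infty\in\bP^1_J$ to $a_J\in\bP^1_I$. For each child $\{i\}$ of $I$, put $p_i$ at $a_i\in\bP^1_I$. Finally, put $p_\infty$ at $\infty\in\bP^1_{[n]}$.
\end{definition}

\begin{lemma}\label{bad}
\mbox{}
\begin{enumerate}
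\item[(i)] $E\setminus E'$ is the union of the closed sets $\{x_I=f_{ij}=0\}$, for $I\in\B$, $i\in I$, $j\in[n]\setminus I$, and $\{x_i=y_i=0\}$, for $i\in[n]$. Each is a subbundle of corank one of the restriction of $E$ to a coordinate hyperplane in $N$.
\item[(ii)] For $e\in E'$, we have $f_{ij}(e)=0$ if and only if $p_i=p_j$ on $C_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work over a point of type $\sigma$ and apply Lemma~\ref{bundle}. If $I\in\tau$, $i\in I$ and $j\notin I$, then $f_{ij}$ is a nonzero multiple either of $y_j$, or of $a_J-a_{J'}$ with $J\supseteq I$ and hence $J\in\tau$. These linear forms are nonzero. Every difference $a_J-a_{J'}$ with $J\in\tau$ and $J'\not\subseteq A$ arises in this way, by taking $I=J$. This proves (i).

On $E'$, the equality $a_J=a_{J'}$ can hold only if $J=\{i\}$ and $J'=\{j\}$, and then it says that $p_i=p_j$. This proves (ii) for $i,j\notin A$. The other cases hold because $A$ is the set of markings in $[n]$ placed at $p_\infty$.
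\end{proof}

For a nonface $F\subseteq[n]$, let $Z_F\subseteq E'$ be the locus where the markings in $F$ all coincide. It is closed in $E'$ by (ii). Define the invariant open set
\[E^\circ:=E'\setminus\bigcup_F Z_F .\]

\begin{prop}\label{torsor}
The rule $e\mapsto C_e$ defines a $T$-torsor $q\colon E^\circ\to X$.
\end{prop}
\begin{proof}
Let $e\in E^\circ$ have type $\sigma=(\tau,A)$. The curve $C_e$ satisfies (S1) by (T2) and the definition of $E^\circ$, and (S2) by (T1). It also satisfies (S3). Indeed, a component with no nodes has three distinct marked points because $S$ is not a union of two faces, a component with one node has two by (S1) and (S2), and a component with two nodes has one by construction.

\emph{The map $q$ is a morphism.} Regard the $w_I$ as independent coordinates on $\prod_I\bP^1_I$. The equations \eqref{plumb}, made bihomogeneous, cut out a closed subscheme $\mathcal C\subseteq E|_{N_\sigma}\times\prod_I\bP^1_I$. Over $e$ they become $(w_I-a_J)\cdot w_J^{-1}=0$. The factors involving any one variable have distinct zeros, so this fiber is the reduced nodal curve $C_e$. Its codimension equals the number of equations, so $\mathcal C$ is flat over a neighborhood of $e$.

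The Cartier divisors $w_{[n]}=\infty$ and $w_I=a_i$, for $\{i\}$ a child of $I$, each meet $C_e$ in one reduced smooth point. (For $i\in A$, read $a_i$ as $[y_i:x_i]$.) They are therefore sections near $e$. By Theorem~\ref{moduli} we obtain a morphism from a neighborhood of $e$ to $X$, with value $C_e$ at $e$. Over $N_0$ it sends $(x,z)$ to $(\bP^1;z_1,\dots,z_n,\infty)$, whatever $e$ and $\sigma$ are. Since $X$ is separated and $E$ is integral, these morphisms glue, and $q$ is $T$-invariant.

\emph{Each fiber is one orbit.} Let $C$ be a $\K$-stable curve of type $\sigma$. On the component of $I$ there is a coordinate, unique up to a scalar, with its pole at the point leading to $p_\infty$ and its zero at the point leading to $p_{\min I}$. These two points differ because $\min I\notin A$. A point of $q^{-1}(C)$ amounts to a choice of these coordinates, of nonzero values for the $y_i$ ($i\in A$), and of nonzero values for the coordinates of $N$ outside $\sigma$. The torus rescales these three kinds of data through the characters
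\begin{equation}\label{basis}
\psi-\sum_{I\subseteq L\in\tau}\xi_L\ \ (I\text{ a vertex}),\qquad \psi+\xi_i\ \ (i\in A),\qquad \xi_I,\ \xi_i\ \ (I\notin\tau,\ i\notin A).
\end{equation}
They form a basis of the character lattice: the vertex $[n]$ gives $\psi$, and differences give the $\xi_I$ with $I\in\tau$ and the $\xi_i$ with $i\in A$. So $q^{-1}(C)$ is a single orbit.

\emph{The map $q$ is locally trivial.} By (S3), we can choose for each vertex a child $J$ with $a_J(e)\neq0,\infty$. The chosen $a_J$, the $y_i$, and the coordinates of $N$ outside $\sigma$ have the basis \eqref{basis} as their weights. So the neighborhood of $e$ in $E^\circ$ on which they are all nonzero is $T\times U$, where $U$ is the locus on which they all equal $1$. The map $U\to X$ is injective, since the fibers of $q$ are orbits. It is birational, since $\M_{0,S}$ is the quotient by $T$ of the open subset of $N_0\times V$ where the $z_i$ are distinct. By Zariski's Main Theorem~\cite[Corollaire 4.4.9]{EGA}, a birational morphism of varieties with finite fibers and normal target is an open immersion. Hence $q(U)$ is open, and over it $q$ is the projection $T\times U\to U$.
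\end{proof}

\begin{cor}\label{divisors}
The pullbacks of $D_I$, $\Theta_{i\infty}$ and $\Theta_{ij}$ to $E^\circ$ are the zero schemes of $x_I$, $x_i$ and $f_{ij}$. The nonempty boundary divisors are smooth, irreducible and pairwise transverse.
\end{cor}
\begin{proof}
The first claim holds for the underlying sets by the construction of $C_e$ and Lemma~\ref{bad}(ii). Near a point $e$ of type $(\tau,A)$, use $u_i=x_i/y_i$ as a coordinate in place of $x_i$ for $i\in A$. By \eqref{local}, those of our functions that vanish at $e$ are, up to units, of the form $x_I$, $u_i$, $u_i-u_j$ or $a_i-a_j$. These are pairwise independent linear forms in the coordinates. So the zero schemes are smooth, in particular reduced, and pairwise transverse. Those of $x_I$ and $x_i$ are open in vector bundles over irreducible bases. By transversality, that of $f_{ij}$ is the closure of its part over $N_0$, which is open in $N_0\times\{z_i=z_j\}$. So each is irreducible or empty. All of this descends along the torsor $q$.
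\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

We first compute $\CH(X)$ as a quotient of $P=\bZ[\psi,\xi_I,\xi_i]$. By Proposition~\ref{torsor} and (E4) we have $\CH(X)=\CH_T(E^\circ)$. In this ring, Corollary~\ref{divisors} and (E1) give
\begin{equation}\label{classes}
\delta_I=\xi_I,\qquad\theta_{i\infty}=\xi_i,\qquad\theta_{ij}=\lambda_{ij}.
\end{equation}

\begin{prop}\label{presentation}
The map $P\to\CH(X)$ is surjective, and its kernel is generated by
\begin{enumerate}
\item[(a)] $\prod_{I\in\tau}\xi_I\prod_{i\in A}\xi_i$, for the pairs $(\tau,A)$ that are not types;
\item[(b)] $\xi_I\lambda_{ij}$, for $I\in\B$, $i\in I$ and $j\in[n]\setminus I$;
\item[(c)] $\xi_i(\psi+\xi_i)$, for $i\in[n]$;
\item[(d)] $\prod_{j\in F\setminus\{i\}}\lambda_{ij}$, for each nonface $F\subseteq[n]$ and any one chosen $i\in F$.
\end{enumerate}
\end{prop}
\begin{proof}
We apply Lemma~\ref{excision} three times, computing classes by (E1). The set $N$ is obtained from affine space by removing coordinate subspaces with classes (a), and $\CH_T(E)=\CH_T(N)$ by (E2). The set $E'$ is obtained from $E$ by removing the vector bundles of Lemma~\ref{bad}(i), which have classes (b) and (c).

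It remains to show that $Z_F\subseteq E'$ is elementary with class (d). By Lemma~\ref{bad}(ii), it is the common zero locus of the $f_{ij}$ with $j\in F\setminus\{i\}$. For $e\in Z_F$, no node of $C_e$ separates two markings of $F$, and these markings are not at $p_\infty$, by (T2). So $Z_F$ lies over the open set $N_F\subseteq N$ where $x_j\neq0$ for all $j\in F$ and $x_I\neq0$ for all $I$ that meet $F$ without containing it. Over any point of $N_F$, the elements of $F$ lie outside $A$ and are children of a single vertex. There the forms $f_{ij}$ are nonzero multiples of the $a_i-a_j$, so they are linearly independent. Their zero scheme is thus a subbundle of $E|_{N_F}$ of corank $\#F-1$, and $Z_F$ is its intersection with $E'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R$ be the ring with generators $\tilde\delta_I$, $\tilde\theta_{ij}$ and relations (1)--(3). For distinct $i,j\in[n]$, put
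\[\psi_{ij}:=\theta_{ij}-\theta_{i\infty}-\theta_{j\infty}+\sum_{i,j\in I\in\B}\delta_I,\]
and define $\tilde\psi_{ij}\in R$ by the same formula. Cancelling the terms with $i,j,k\in I$ gives the identity of formal sums
\begin{equation}\label{wdvv}
\psi_{ij}-\psi_{ik}=W(ij|k\infty)-W(ik|j\infty).
\end{equation}

We first check the relations in $\CH(X)$. Relation (1) is clear. In (2) we may assume that the three divisors are nonempty and distinct. Then both sides are the class of the reduced intersection, by Corollary~\ref{divisors}. By \eqref{f} and \eqref{classes}, every $\psi_{ij}$ equals $\psi$. So \eqref{wdvv} gives (3) for $\ell=\infty$, and hence for all $\ell$, because $\infty$ was an arbitrary element of $S$. We obtain a homomorphism $h\colon R\to\CH(X)$. Its image contains $\xi_I$, $\xi_i$ and $\psi$, so it is surjective.

Next we construct a left inverse. By \eqref{wdvv} and (3), the element $\tilde\psi_{ij}=\tilde\psi_{ji}$ of $R$ does not depend on $i$ and $j$. Define $g\colon P\to R$ by
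\[g(\xi_I)=\tilde\delta_I,\qquad g(\xi_i)=\tilde\theta_{i\infty},\qquad g(\psi)=\tilde\psi_{ij}.\]
Then $g(\lambda_{ij})=\tilde\theta_{ij}$ for all $i,j$. Each of the elements (a), (b) and (d) is sent to a product of boundary divisors with no common point, so it is killed by (1). For (c), choose $j\in[n]\setminus\{i\}$. Then
\[g\big(\xi_i(\psi+\xi_i)\big)=\big(\tilde\theta_{i\infty}\tilde\theta_{ij}-\tilde\theta_{i\infty}\tilde\theta_{j\infty}\big)+\sum_{i,j\in I\in\B}\tilde\theta_{i\infty}\tilde\delta_I .\]
Each term of the sum vanishes by (1). The first expression vanishes by (2), since $\Theta_{i\infty}\cap\Theta_{ij}$ and $\Theta_{i\infty}\cap\Theta_{j\infty}$ are both the locus $p_i=p_j=p_\infty$. (If this locus is empty, (1) suffices.) By Proposition~\ref{presentation}, $g$ descends to $\CH(X)$, and $g\circ h$ fixes the generators of $R$ by \eqref{classes}. So $h$ is an isomorphism.

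Finally, $E^\circ\times E^\circ$ is an elementary $(T\times T)$-variety and a torsor over $X\times X$. By Lemma~\ref{excision}, $\CH(X\times X)$ is a quotient of $P\otimes P$. In particular, the class of the diagonal is a sum of products $\alpha\times\beta$. Lemma~\ref{diagonal} shows that the cycle class map is an isomorphism.
\end{proof}

\section{Examples}\label{examples}

\subsection{Stable Curves}
The proof used only a few instances of (1) and (2), so it also gives a shorter list of relations.

\begin{cor}\label{short}
In Theorem~\ref{main}, relations \textup{(1)} and \textup{(2)} may be replaced by
\begin{align*}
\delta_I&=0&&\text{if $I$ or $S\setminus I$ is a face,}\\
\delta_I\delta_J&=0&&\text{if $I$ and $J$ cross,}\\
\delta_I\theta_{ij}&=0&&\text{if $i\in I$ and $j\in S\setminus I$,}\\
\textstyle\prod_{j\in F\setminus\{i\}}\theta_{ij}&=0&&\text{if $F\subseteq S$ is a nonface and $i\in F$,}\\
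\theta_{ij}\theta_{ik}&=\theta_{ij}\theta_{jk}&&\text{for distinct $i,j,k\in S$.}
\end{align*}
\end{cor}
\begin{proof}
These are cases of (1) and (2), so it suffices to see that $g$ still kills (a)--(d). If $(\tau,A)$ violates (T1) or (T2), the image of its monomial is divisible by one of the first four expressions. For (b) use the third relation, for (c) the third and fifth, and for (d) the fourth.
\end{proof}

The last relation turns the product over $F$ into a product along a path through $F$, which is the form given in~\cite[Theorem 5.2]{Newman}. If the only nonempty faces of $\K$ are singletons, then $X=\Mbar_{0,S}$, and the fourth relation with $\#F=2$ removes every $\theta_{ij}$. What remains is Theorem~\ref{keel}.

\subsection{Products of Lines}
Let the faces be the subsets of $[n]\cup\{\infty\}$ containing at most one of $1,2,\infty$, so that $X=(\bP^1)^{n-2}$. In Proposition~\ref{presentation}, the relations (a) say that $\xi_1$, $\xi_2$ and all $\xi_I$ vanish, and they imply (b). Every nonface in $[n]$ contains $\{1,2\}$, so (d) with $i=1$ reduces to $\lambda_{12}=\psi=0$. Then (c) gives the expected ring $\bZ[\xi_3,\dots,\xi_n]/(\xi_3^2,\dots,\xi_n^2)$.

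\subsection{Projective Space}
Let the faces be $\{\infty\}$ and the proper subsets of $[n]$. The only type is $(\emptyset,\emptyset)$, and $E^\circ=N_0\times(V\setminus0)$. Proposition~\ref{torsor} gives $X=\bP^{n-2}$, and Proposition~\ref{presentation} gives $\bZ[\psi]/(\psi^{n-1})$. Thus products of arbitrarily many divisors are needed in relation (1). The case $n=4$ is the first example in~\cite[Section 5.3]{Newman}.

\end{document}
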